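# Prescribed mean curvature min-max without a sign condition at infinity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stryker showed that a sweepout with nontrivial width produces a complete hypersurface of prescribed mean curvature $h$, provided $h\le 0$ outside a compact set. We allow an arbitrary smooth $h$ on an arbitrary complete manifold of dimension $3$ to $7$. It suffices that the width exceed its boundary value by more than twice the cross-sectional area of each end on which the sign condition fails. The constant $2$ is optimal. The hypersurface has index at most one, whatever the number of parameters.

## 1. Introduction

Let $(M^{n+1},g)$ be a connected complete Riemannian manifold and let $h\in C^\infty(M)$. A two-sided immersed hypersurface with unit normal $\nu$ is *$h$-PMC* if $H:=\operatorname{div}\nu=h$. It is *almost embedded* if it is locally a union of embedded sheets that may touch but do not cross. Its *index* is that of
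$$L=-\Delta-|\mathrm{II}|^2-\mathrm{Ric}(\nu,\nu)-\partial_\nu h$$
on compactly supported functions. We write $P$ for perimeter and $|\cdot|$ for volume or area.

### 1.1. Previous results

Stryker [S, Theorems 1.3 and 9.5] proved the following for $3\le n+1\le7$. Suppose that $h\le0$ outside a compact set, and that a $k$-parameter sweepout by bounded sets has nontrivial width for $P(E)-\int_Eh$. Then there is a complete, finite area, almost embedded $h$-PMC hypersurface of index at most $k$. Unbounded sets are allowed if $h\ge0$ near infinity inside them. In finite volume he obtained hypersurfaces of every constant mean curvature $0<c<\mathscr D$, where $\mathscr D$ is the Lipschitz constant of the isoperimetric profile $\mathscr I$.

Chambers, Dey, Liokumovich, Zhou and Zhu [CDLZZ] removed the sign condition under three assumptions: $M$ has sublinear volume growth, $h\in L^1(M)$, and the one-parameter $h$-width of $M$ is positive. Their theorem holds in all dimensions $n+1\geq3$, with the usual singular set. It applies if $\|h\|_{L^1}$ is less than the width of $M$, or if $M$ has finite volume and $\|h\|_\infty<\sup_v\mathscr I(v)/v$.

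For $h=0$ see [G, CL, So]. The different regime of asymptotically flat or hyperbolic spaces, with $h$ asymptotic to a positive constant, is treated in [Maz, MZ].

### 1.2. New results

Fix a compact connected smooth domain $N\subset M$. We call the finitely many components of $M\setminus N$ *ends*, even if they are bounded. Label each end *full* or *empty*, and let $U^+$ and $U^-$ be the unions of the full and of the empty ends. Let $\mathcal C$ consist of the finite perimeter sets $E$ with $E\triangle U^+$ bounded, and put
$$\mathcal A^h(E)=P(E)-\int h\,(\chi_E-\chi_{U^+}).\tag{1.1}$$
If all ends are empty, this is the usual functional on bounded sets.

An end is *good* if it is empty and $h\le0$ on it, or full and $h\ge0$ on it. Otherwise it is *bad*. Put
$$\sigma=\max\{|\partial U|:U\text{ is a bad end}\},\qquad \max\emptyset=0.$$

We use the $\mathbf F$-topology, that is, $L^1$ convergence together with convergence of perimeters. A *sweepout* is an $\mathbf F$-continuous map $\Phi:X\to\mathcal C$ on a finite cubical complex, together with a nonempty subcomplex $Z$, such that $\Phi(x)\setminus N=U^+$ for all $x$. For a set $O\supset N$ define
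$$\operatorname{gap}_O(\Phi,h)=\inf_\Psi\max_X\mathcal A^h\circ\Psi-\max_Z\mathcal A^h\circ\Phi .$$
The infimum is over $\mathbf F$-continuous maps $\Psi$ with $\Psi|_Z=\Phi|_Z$ for which all the sets $\Psi(x)\triangle U^+$ lie in one compact subset of $O$. Shrinking $O$ can only increase the gap.

Any such $\Psi$ is $L^1$-homotopic to $\Phi$ relative to $Z$, through
$$(\Phi(x)\cap V_s)\cup(\Psi(x)\setminus V_s),\tag{1.2}$$
where the $V_s$ are the sublevel sets of a proper Morse function. Hence nontrivial width in the sense of [S] implies $\operatorname{gap}_M>0$.

**Theorem 1.** *Let $3\le n+1\le7$ and $h\in C^\infty(M)$. Assume one of the following.*

* **(A)** *$\operatorname{gap}_M(\Phi,h)>2\sigma$ for some sweepout $\Phi$.*
* **(B)** *$\operatorname{gap}_O(\Phi,h)>2|\partial N|$ for some sweepout $\Phi$ and some open $O\supset N$.*
* **(C)** *There are smooth functions $f_1\le h$ and $f_2\le-h$ on $N$, and sweepouts $\Phi_1,\Phi_2$ by subsets of $N$, with $\operatorname{gap}_N(\Phi_i,f_i)>0$ for $i=1,2$. These two gaps are computed with all ends empty.*

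*Then there is a smooth, complete, properly immersed, almost embedded $h$-PMC hypersurface that meets $N$ and has index at most one.*

*It has finite area if $\mathcal A^h\ge\kappa P-C$ on $\mathcal C$ for some constants $\kappa>0$ and $C$. This holds in particular if $\int_{U^-}h^++\int_{U^+}h^-<\infty$.*

Under Stryker's hypotheses, $\sigma=0$ for large $N$. So (A) contains his main theorem, and improves the index bound from $k$ to $1$. Conditions (B) and (C) assume nothing about $g$ or $h$ away from $N$. Condition (C) includes a comparison principle: if some $f\le0$ has nontrivial width over bounded sets, then the conclusion holds for every $h$ with $|h|\le|f|$.

The constant in (A) cannot be lowered.

**Theorem 2.** *Let $n\ge2$ and $0<\theta<2$. There are a complete metric on $M=\mathbb R\times S^n$, with bounded geometry and linear volume growth, and a positive exponentially decaying function $h$, with the following properties.*

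1. *For some $N$, with both ends empty, a one-parameter sweepout $\Phi$ satisfies $\operatorname{gap}_M(\Phi,h)>\theta\sigma$. Its width is also nontrivial in the sense of [S].*
2. *$M$ contains no complete almost embedded $h$-PMC hypersurface of finite area.*

In particular, Stryker's sign condition cannot be replaced by integrability, or even exponential decay, of $h$.

Call $M$ *thin* if it is exhausted by compact connected smooth domains $N_i$ with $|\partial N_i|\to0$. By the coarea formula, manifolds of sublinear volume growth are thin. Following [CDLZZ], put
$$W^h(N)=\inf\sup_t\Big(P(E_t;\operatorname{int}N)-\int_{E_t}h\Big),$$
where the infimum is over $L^1$-continuous paths of subsets of $N$ from $\emptyset$ to $N$. Put $W(M)=\sup_NW^0(N)$.

**Corollary 3.** *Let $3\le n+1\le7$. A complete, properly immersed, almost embedded $h$-PMC hypersurface of index at most one exists in each of the following cases.*

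* **(a)** *$M$ is thin, and some sweepout, with any number of parameters, has nontrivial width for $\mathcal A^h$.*
* **(b)** *$W^h(N)>\max\{0,\,|\partial N|-\int_Nh\}+2|\partial N|$ for some $N$.*
* **(c)** *$M$ is thin and $\max\{\int h^+,\int h^-\}<W(M)$.*
* **(d)** *$M$ has finite volume and $\|h\|_\infty<\mathscr D$.*

*The area is finite if $h\in L^1$, and so always in (c) and (d).*

Part (a) needs neither a sign condition nor integrability. In the setting of [CDLZZ], $M$ is thin, $h\in L^1$, and one normalizes $\int h\ge0$. The right side of (b) then tends to zero along $N_i$, so $\limsup W^h(N_i)>0$ suffices. Part (c) replaces their sum $\int h^++\int h^-$ by a maximum. Part (d) contains both Stryker's range of constants and the $L^\infty$ criterion of [CDLZZ], because $\sup_v\mathscr I(v)/v\le\mathscr D$.

We do not treat dimensions $n+1\ge8$. Nor do we decide whether every constant mean curvature occurs in every finite volume manifold [S, Question 1.2].

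### 1.3. Method

Suppose that no solution of index at most one meets $N$. We construct a nested family of sets crossing $N$, called a *wave*, such that taking unions with its members (or, dually, intersections) does not increase the energy. The wave can be made to start in a single end. Cutting off that end costs at most $2\sigma$, and the cut wave contracts every sweepout.

For $h=0$, this kind of alternative is due to Gromov [G] and Song [So], and Step 2 in Section 5 adapts a constrained minimization from [So]. Nested sweepouts come from [CL] and [CLS]. The proof of Lemma 11 is the exchange argument of Bienstock and Seymour [BS]. The use of the sign of $h$ on good ends in Step 1 is Stryker's idea.

## 2. Preliminaries

### 2.1. Sets, paths and waves

Here and in Section 3, the ambient space $Y$ is a closed manifold or a bounded smooth open subset of $M$, and $h$ need only be bounded. Sets have finite perimeter and are taken up to null sets. In each family considered, the perimeter measures are supported in one compact subset of $Y$. Write $[E,F]=\{G:E\subset G\subset F\}$.

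The *energy* $A(E)=P(E)-\int_Eh$ is $L^1$-lower semicontinuous and has compact sublevel sets. It satisfies
$$A(E\cup F)+A(E\cap F)\le A(E)+A(F),\tag{2.1}$$
with equality if $\mathcal H^n(\partial^*E\cap\partial^*F)=0$ [Mag, Theorem 16.3]. Together with lower semicontinuity, this shows that
$$(E,F)\mapsto E\cup F\ \text{ is $\mathbf F$-continuous at pairs with }\ \mathcal H^n(\partial^*E\cap\partial^*F)=0.\tag{2.2}$$
By Reshetnyak's theorem, $\mathbf F$-convergence implies varifold convergence of the boundaries.

Replacing $(E,h)$ by $(Y\setminus E,-h)$ changes $A$ by a constant. We call this *duality*.

A *path* is an $L^1$-continuous family $(E_t)_{t\in[0,1]}$. Its *height* is $\sup_tA(E_t)$. It is *monotone* if it is increasing. A *$\delta$-chain* is a finite increasing sequence of sets with volume increments at most $\delta$. Parametrizing by volume and using the Arzelà–Ascoli argument gives the following.

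**Compactness of paths.** A sequence of monotone paths, or of $\delta_i$-chains with $\delta_i\to0$, with energies at most $a$, subconverges to a monotone path of height at most $a$. The endpoints converge, and each member of the limit is an $L^1$ limit of members.

A *wave* is a monotone path such that
$$A(F\cup E_t)\le A(F)\qquad\text{for all $t$ and all }F\supset E_0.\tag{2.3}$$
By (2.1), this is equivalent to
$$A(E_t)\le A(G)\qquad\text{for all $t$ and all }G\in[E_0,E_t].\tag{2.4}$$
By (2.4), a wave for $h$ is a wave for every larger function. A *downward wave* is the dual notion.

### 2.2. Quoted results

Let $(\hat M,g)$ be closed, of dimension $3\le n+1\le7$.

**(F1)** [ZZ, Proposition 0.2]. Let $\mathcal S(g)$ be the set of Morse functions whose zero set is a smooth hypersurface with mean curvature vanishing to at most finite order. Then $\mathcal S(g)$ is open and dense in $C^\infty(\hat M)$. Its defining conditions are local.

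**(F2)** [Z, Lemma 3.5 and Theorem 2.6(iv)], based on [W]; see also [S, Theorem 6.1]. Call $(g,h)$ *generic* if $h\in\mathcal S(g)$ and every closed almost embedded $h$-PMC boundary is embedded and nondegenerate. (These are the "good pairs" of [Z].) Generic pairs are $C^\infty$-dense. A generic pair has only finitely many such boundaries under given bounds on area and index.

**(F3)** [Z, Theorem 1.7], for one parameter. Let $h\in\mathcal S(g)$, and fix sets $S_0,S_1$. Consider sequences of $\mathbf F$-continuous paths $\Phi_i$ such that, for $j=0,1$, the endpoint $\Phi_i(j)$ is joined to $S_j$ by a path staying within $\mathbf F$-distance $o(1)$ of $S_j$. By (1.2), these form one homotopy class in the sense of [Z]. Let $\mathbf L$ be the infimum of $\limsup_i\max_tA(\Phi_i(t))$ over the class.

If $\mathbf L>\max_jA(S_j)$, then every sequence attaining $\mathbf L$ has slices $\Phi_{i_k}(t_k)$ that converge in $\mathbf F$ to a set $\Omega$. Here $A(\Omega)=\mathbf L$, and $\partial\Omega$ is smooth, almost embedded and $h$-PMC for the outer normal. The normalization $\int h\ge0$ in [Z] is removed by duality.

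**(F4)** [ZZ, §3]. Stable embedded two-sided $h$-PMC hypersurfaces with bounded area satisfy interior curvature estimates. These are locally uniform in $(g,h)$.

We also use the classical fact that, in these dimensions, a set minimizing $A$ in small balls has smooth embedded $h$-PMC boundary.

The next lemma is a local version of [Z, Theorem 2.8]. We include the argument because the limit function $h$ is arbitrary.

**Lemma 4.** *Let $3\le n+1\le7$, and let $(g_i,h_i)\to(g,h)$ locally smoothly on open sets $M_i$ exhausting $M$. Let $\Sigma_i\subset M_i$ be properly embedded two-sided $h_i$-PMC hypersurfaces. Suppose they have index at most one, have locally bounded area, and meet $N$. Then $M$ contains a properly immersed, almost embedded $h$-PMC hypersurface $\Sigma$ that meets $N$, has index at most one, and satisfies $|\Sigma|\le\limsup|\Sigma_i|$.*

*Proof.* No $\Sigma_i$ is unstable in two disjoint open sets. So, along a subsequence, one of two things happens. Either every point has a neighbourhood in which $\Sigma_i$ is eventually stable, or there are a point $p$ and radii $r_i\to0$ such that $\Sigma_i$ is stable outside $\overline B_{r_i}(p)$.

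Away from $p$, by (F4), $\Sigma_i$ is locally a bounded number of disjoint graphs, which subconverge smoothly. The limit sheets are ordered, and each is $h$-PMC for its limit normal. Two sheets that touch and have the same normal coincide, by the strong maximum principle. So the pairs (point, normal) of the limit sheets form a manifold $\Sigma$, properly immersed and almost embedded in $M\setminus\{p\}$.

The limit varifold has locally bounded mean curvature. Each tangent cone at $p$ is a limit of rescalings of the $\Sigma_i$. By (F4) and the maximum principle, it is smooth, embedded and stable away from the origin. By Simons' theorem it is a hyperplane with multiplicity.

Hence, in every sufficiently small dyadic annulus about $p$, the hypersurface $\Sigma$ is a union of ordered graphs of small slope over an annulus in a hyperplane. Continuing these graphs from one annulus to the next divides $\Sigma$ near $p$ into finitely many embedded punctured discs. Each has bounded mean curvature and density one at $p$. By Allard's theorem and elliptic regularity, each extends smoothly across $p$.

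The monotonicity formula shows that $\Sigma$ meets $N$. The area bound follows from the convergence.

Finally, suppose that $\Sigma$ has index at least two. Then its index form is negative definite on the span of two functions, each supported in a single component. Points have zero capacity, so we may take the supports to avoid $p$. Extend the two functions to the unit tangent bundle and restrict them to the normal lifts of $\Sigma_i$. The multiplicity of convergence is a positive constant on each component of $\Sigma$. So $\Sigma_i$ has index at least two for large $i$, a contradiction. ∎

## 3. From monotone paths to $\mathbf F$-homotopies

Unions are not $\mathbf F$-continuous in general. This section supplies the interpolation we need.

**Lemma 5.** *Let $\mathcal K$ be an $\mathbf F$-compact family of sets. Let $\mathcal G$ be either a finite collection of reduced boundaries, or the collection of concentric spheres in a small geodesic ball. Then there are compactly supported $C^1$ diffeomorphisms $\psi$, arbitrarily $C^1$-close to the identity, such that*
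$$\mathcal H^n(\partial^*F\cap\psi\Gamma)=0\qquad\text{for all }F\in\mathcal K,\ \Gamma\in\mathcal G.$$

*Proof.* We can choose countably many families $\{\Gamma_s\}_{s\in[0,1]}$ of closed $C^1$ discs so that each member of $\mathcal G$ is covered, up to a null set, by countably many of the discs. Each family is $C^1$-continuous in $s$. It consists of nearly horizontal graphs near the centre of a normal coordinate ball of a fixed small radius.

Let $\mathcal D$ be a small $C^1$ neighbourhood of the identity, among diffeomorphisms supported in a compact set containing these balls. It is a Baire space. For $\psi\in\mathcal D$, the discs $\psi\Gamma_s$ are still nearly horizontal graphs. For each family, the function
$$\mu(\psi)=\max_{F\in\mathcal K,\ s}\mathcal H^n(\partial^*F\cap\psi\Gamma_s)$$
is upper semicontinuous, because the discs are compact and the perimeter measures depend weakly continuously on $F$. So it suffices to show that $\{\mu<\alpha\}$ is dense for each $\alpha>0$.

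Fix $\psi\in\mathcal D$ and a small $\eta>0$. In the coordinate ball put
$$\tau_k(x)=x+\eta k^{-1}\sin(kx_1)\,\zeta(x)\,e_{n+1},$$
where $\zeta$ is a cutoff function equal to $1$ near all the discs $\psi\Gamma_s$. Then $\tau_k\psi$ is within $O(\eta)$ of $\psi$ in $C^1$.

Suppose that $\mu(\tau_k\psi)\ge\alpha$ for all $k$, the maximum being attained at $(F_k,s_k)$. Along a subsequence, $(F_k,s_k)\to(F,s)$, and the varifolds of $\partial^*F_k\cap\tau_k\psi\Gamma_{s_k}$ converge to a varifold $V$ of mass at least $\alpha$. This $V$ is dominated by the varifold of $\partial^*F$ and is supported over $\psi\Gamma_s$. So it is concentrated on the tangent planes of $\psi\Gamma_s$.

On the other hand, $\tau_k$ changes the $x_1$-slope of a graph by $\eta\cos kx_1$. For large $k$, the part of the graph where $|\cos kx_1|<\beta$ has area at most $C\beta$. So $V$ gives those tangent planes mass at most $C\beta$, for every $\beta>0$. This is a contradiction. ∎

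**Lemma 6.** *Let $\alpha_0,\alpha_1$ be $\mathbf F$-continuous families over a compact metric space that agree outside a small ball $Q_r$ of radius $r$. Then they are $\mathbf F$-homotopic through sets $\alpha_j(x)\cup R$ with $R\subset Q_{3r}$. Along the homotopy the energy is at most $\max_jA(\alpha_j(x))+Cr^n$.*

*Proof.* Apply Lemma 5 to the two images and the spheres $\partial Q_s$, $0<s\le2r$. By (2.2), $\alpha_j(x)\cup\psi Q_s$ is $\mathbf F$-continuous in $(x,s)$. At $s=2r$ the two families agree. The energy bound follows from $A(E\cup R)\le A(E)+P(R)+\int_R|h|$. ∎

In the rest of this section, $(E_t)$ is a monotone path of height $a<\infty$ with $E_1\setminus E_0\Subset Y$.

**Lemma 7.** *Let $r,\varepsilon>0$. There is a sequence $E_0=G_0,G_1,\dots,G_p=E_1$ in $[E_0,E_1]$ whose consecutive members agree outside a ball of radius $r$, and whose members $G$ satisfy:*

1. *$A(G)\le a+\varepsilon$, and $|G\triangle E_t|\le\varepsilon$ for some $t$;*
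2. *if $(E_t)$ is a wave, then $A(G)\le A(G')+\varepsilon$ for all $G'\in[E_0,G]$.*

*Proof.* Write $s\sim t$ if $E_s$ and $E_t$ are joined by a sequence with these properties. This is an equivalence relation. Since $[0,1]$ is connected, it suffices to show that whenever $t_i\to t$, some $t_i\sim t$.

Cover the closure of $E_1\setminus E_0$ by balls $Q_1,\dots,Q_q$ of radii less than $r$. By the coarea formula, we can pass to a subsequence and choose the radii so that two conditions hold. First, the spheres $\partial Q_k$ are null for the perimeter measures of $E_t$ and of all $E_{t_i}$. Second, $\mathcal H^n(\partial Q_k\cap(E_{t_i}\triangle E_t))\to0$. Put
$$V_k=Q_1\cup\dots\cup Q_k,\qquad G_{i,k}=(E_t\cap V_k)\cup(E_{t_i}\setminus V_k).$$
For $k=0,\dots,q$, these sets run from $E_{t_i}$ to $E_t$. By the cut-and-paste formula [Mag, Theorem 16.16] and lower semicontinuity in $V_k$,
$$P(G_{i,k})\le P(E_t;V_k)+P(E_{t_i};Y\setminus\overline V_k)+o(1)\le P(E_{t_i})+o(1).\tag{3.1}$$
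This gives (1) for large $i$.

For (2), let $G'\in[E_0,G_{i,k}]$. If $t_i>t$, then $G'\subset E_{t_i}$. So (2.4) and (3.1) give $A(G')\ge A(E_{t_i})\ge A(G_{i,k})-o(1)$.

If $t_i<t$, then (2.3) lets us replace $G'$ by $G'\cup E_{t_i}$. Now $G'=E_{t_i}$ outside $V_k$, and $|G'\triangle E_t|\le|E_t\setminus E_{t_i}|\to0$. Lower semicontinuity gives $P(G';V_k)\ge P(E_t;V_k)-o(1)$, uniformly in $G'$. The first inequality of (3.1) then gives (2). ∎

**Proposition 8.** *Let $\varepsilon>0$.*

**(a)** *There is an $\mathbf F$-continuous path from $E_0$ to $E_1$, of height at most $a+\varepsilon$, each member of which is within $L^1$-distance $\varepsilon$ of some $E_t$.*

**(b)** *Suppose that $(E_t)$ is a wave. Let $U$ be an open set with smooth compact boundary, possibly $U=\emptyset$. Let $\mathcal K$ be an $\mathbf F$-compact family whose members*

* *are disjoint from $U$,*
* *contain a fixed metric neighbourhood of $E_0\setminus U$, and*
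* *agree with one another outside a compact subset of the interior of $E_1\setminus U$.*

*Then there is an $\mathbf F$-continuous homotopy $\Theta_s$ from the inclusion of $\mathcal K$ to a constant map, with*
$$A(\Theta_s(F))\le A(F)+2P(U)+\varepsilon .$$
*Moreover $\Theta_s(F)\supset F$, and $\Theta_s(F)\setminus F$ lies within distance $\varepsilon$ of $E_1\setminus U$.*

*Proof.* Take $r$ small, and take the sequence $G_j$ from Lemma 7 with $\varepsilon/3$ in place of $\varepsilon$. Part (a) follows from Lemma 6.

For (b), let $G=G_j$ and $F\in\mathcal K$. The set $G'=G\cap(F\cup U)$ lies in $[E_0,G]$. Therefore
$$\begin{aligned}A(G\setminus U)+A(G\cap U)&\le A(G)+2P(U)\\&\le A(G')+2P(U)+\varepsilon/3\\&\le A(G\cap F)+A(G\cap U)+2P(U)+\varepsilon/3.\end{aligned}$$
With $J_j=G_j\setminus U$, this says
$$A(J_j)-A(F\cap J_j)\le2P(U)+\varepsilon/3.\tag{3.2}$$

Take $\psi$ from Lemma 5 for $\mathcal K$ and the boundaries $\partial^*J_j$. By (2.2), each map $\alpha_j(F)=F\cup\psi J_j$ is $\mathbf F$-continuous. By (2.1),
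$$A(\alpha_j(F))\le A(F)+A(\psi J_j)-A(F\cap\psi J_j).$$
As $\psi\to\mathrm{id}$ in $C^1$, we have $A(\psi J_j)\to A(J_j)$. Compactness of $\mathcal K$ and lower semicontinuity give
$$\liminf_{\psi\to\mathrm{id}}\ \inf_{F\in\mathcal K}A(F\cap\psi J_j)\ge\inf_{F\in\mathcal K}A(F\cap J_j).$$
So for $\psi$ close to the identity, (3.2) gives $A(\alpha_j(F))\le A(F)+2P(U)+2\varepsilon/3$.

For such $\psi$, the hypotheses on $\mathcal K$ imply that $\alpha_0(F)=F$ and that $\alpha_p$ is constant. Consecutive maps $\alpha_j,\alpha_{j+1}$ agree outside a ball of radius $2r$. If they differ, this ball meets $\psi(E_1\setminus U)$, and we join them by Lemma 6. ∎

## 4. Waves and mountain passes for generic pairs

In this section $(g,h)$ is a generic pair on a closed manifold $\hat M$ of dimension $3\le n+1\le7$. A *solution* is an open set whose boundary, possibly empty, is smooth, embedded and $h$-PMC for the outer normal. By (F2), stable solutions are strictly stable.

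A set $B$ is a *subsolution* if, for some $r>0$,
$$A(G\cup B)\le A(G)\quad\text{whenever $B\setminus G$ lies in a ball of radius $r$.}$$
By (2.1), it is enough to test sets $G\subset B$. Finite unions of subsolutions are subsolutions. *Supersolutions* are defined by duality.

An *upper wall* is a finite intersection of smooth open sets, each boundary component of which either has $H>h$, or has $H=h$ and is strictly stable. *Lower walls* are defined by duality.

**Lemma 9.**

**(a)** *Solutions and lower walls are subsolutions. Solutions and upper walls are supersolutions.*

**(b)** *A stable solution $S$ is a strict local minimizer of $A$ in $L^1$. Moreover, there is a smooth vector field $\xi$ with $|\xi|\le1$ and $\xi=\nu$ on $\partial S$, such that $\operatorname{div}\xi-h$ is positive just outside $\partial S$ and negative just inside.*

*Proof.* If $S$ is smooth and $\xi=\nu$ on $\partial S$, the divergence theorem gives
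$$A(F)-A(S)=\int_{\partial^*F}(1-\xi\cdot\nu_F)+\int(\chi_F-\chi_S)(\operatorname{div}\xi-h).\tag{4.1}$$
The same identity holds locally, in any open set that compactly contains $F\triangle S$.

(a) By duality and closure under unions, it suffices to treat a smooth set $B$ whose boundary components each have $H<h$ or $H\equiv h$. By (4.1) and a Lebesgue number argument, it is enough to find a vector field $\xi$ near each $x\in\overline B$ with $|\xi|\le1$, with $\xi=\nu$ on $\partial B$, and with $\operatorname{div}\xi\le h$ in $B$.

At an interior point, take $\xi(y)=-C(y-x)$ in coordinates, with $C$ large. At a boundary point with $H<h$, take the unit normal of the parallel hypersurfaces. On a component with $H\equiv h$, choose $\varphi$ near $x$ with $\varphi>0$ and $L\varphi>0$. The normal graphs of $t\varphi$ form a local foliation with $H-h=tL\varphi+O(t^2)$, and we take its unit normal.

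(b) Choose $\varphi>0$ on $\partial S$ with $L\varphi>0$. Let $\nu$ be the unit normal of the foliation by graphs of $t\varphi$. Let $\xi=(1-\kappa t^2)\nu$, cut off away from $\partial S$. Near $\partial S$,
$$\operatorname{div}\xi-h=t\,(L\varphi-2\kappa/\varphi)+O(t^2).$$
For small $\kappa>0$, this has the required signs in a tubular neighbourhood $T$ of $\partial S$.

On $V=\hat M\setminus\overline T$ we have $|\xi|\le1-c$ for some $c>0$. Writing $R=F\triangle S$, (4.1) gives
$$A(F)-A(S)\ge c\,P(R;V)-C|R\cap V|+\int_{R\cap T}|\operatorname{div}\xi-h|.$$
By the relative isoperimetric inequality in $V$, this is positive when $|R|$ is positive and small. ∎

**Lemma 10.** *Let $B$ be a subsolution contained in an upper wall $D$. Then there is a wave from $B$ to a stable solution $S\subset D$.*

*Proof.* Fix $\delta>0$ and put $E_0=B$. Given $E_j$, minimize $A$ over
$$\{E\in[E_j,D]:|E\setminus E_j|\le\delta\}.$$
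If $E_j$ is a minimizer, stop. Otherwise let $E_{j+1}$ be a minimizer. The energies strictly decrease, so $|E_{j+2}\setminus E_j|>\delta$. Hence the process stops, at a set $S_\delta$.

The set $E_{j+1}$ minimizes $A$ on $[E_j,E_{j+1}]$. By (2.1), $A(F\cup E_{j+1})\le A(F)$ for all $F\supset E_j$. By induction,
$$A(F\cup E_j)\le A(F)\qquad\text{for all $j$ and all }F\supset B.\tag{4.2}$$

Suppose $F\triangle S_\delta$ lies in a sufficiently small ball. Then
$$A(F)\ge A(F\cup B)\ge A(F\cup S_\delta)\ge A\big((F\cup S_\delta)\cap D\big)\ge A(S_\delta).$$
These steps use, in order, that $B$ is a subsolution, (4.2), that $D$ is a supersolution, and the stopping rule. So $S_\delta$ is a solution.

Let $\Sigma$ be a component of $\partial S_\delta$. Suppose it touches the boundary of one of the smooth sets defining $D$. By the maximum principle, it is then one of the strictly stable components of that boundary. Otherwise $\Sigma$ can be pushed outward within $D$ along its first eigenfunction, and the stopping rule shows that it is stable.

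Thus $S_\delta$ is a stable solution with $A(S_\delta)\le A(B)$. By (F2), $S_\delta$ equals a fixed $S$ along some sequence $\delta\to0$. The corresponding $\delta$-chains subconverge to a monotone path from $B$ to $S$. By (4.2) and lower semicontinuity, this path is a wave. ∎

**Lemma 11.** *If $E\subset F$ are joined by a path in $[E,F]$ of height at most $a$, then they are joined by a monotone path of height at most $a$.*

*Proof.* Fix $\delta>0$. For some $p$ there are sequences $E=E_0,\dots,E_p=F$ in $[E,F]$ with $A(E_j)\le a$ and $|E_{j+1}\setminus E_j|\le\delta$. Among them, minimize $\sum A(E_j)$, and then $\sum|E_j|$.

Let $1\le j\le p-2$. Replacing $E_{j+1}$ by $E_j\cup E_{j+1}$ preserves the volume constraints. So minimality gives $A(E_j\cup E_{j+1})\ge A(E_{j+1})$. By (2.1), $A(E_j\cap E_{j+1})\le A(E_j)$.

Replacing $E_j$ by $E_j\cap E_{j+1}$ is therefore also admissible, and minimality forces $E_j\subset E_{j+1}$. The inclusions for $j=0$ and $j=p-1$ are automatic. So the sequence is a $\delta$-chain. Let $\delta\to0$. ∎

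**Proposition 12.** *Let $S_0\subsetneq S_1$ be stable solutions joined by a monotone path of height at most $a$. Suppose that no other stable solution lies on any such path. Then there is a solution $\Omega\in[S_0,S_1]$ of index at most one with $A(\Omega)\le a$. Moreover, there are a wave from $\Omega$ to $S_1$ and a downward wave from $\Omega$ to $S_0$.*

*Proof.* By compactness, there is a monotone path $(\gamma_t)$ from $S_0$ to $S_1$ of least height $\ell\le a$. By Lemma 9(b), $\ell>\max_jA(S_j)$.

*A solution on the path.* Let $\xi_0,\xi_1$ be the vector fields of Lemma 9(b) for $S_0,S_1$, and put $K=\overline S_1\setminus S_0$. Choose a smooth function $h_1$ that equals $h$ on an open neighbourhood $V$ of $K$ and satisfies
$$h_1<\operatorname{div}\xi_1\ \text{ outside }\overline S_1,\qquad h_1>\operatorname{div}\xi_0\ \text{ in }S_0 .$$
Let $\zeta$ be a cutoff function that vanishes near $K$ and equals $1$ near $\hat M\setminus V$. For $h_2\in\mathcal S(g)$ close to $h_1$, put $\hat h=h_1+\zeta(h_2-h_1)$. This function satisfies the same inequalities and equals $h$ near $K$. Near every point it agrees either with $h_2$ or with the small perturbation $h+\zeta(h_2-h_1)$ of $h$. So $\hat h\in\mathcal S(g)$ by (F1).

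Let $\hat A$ be the energy for $\hat h$, shifted by a constant so that $\hat A=A$ on $[S_0,S_1]$. By (4.1), $S_1$ minimizes $\hat A$ among its supersets, and $S_0$ minimizes $\hat A$ among its subsets. By (2.1), the map $F\mapsto(F\cup S_0)\cap S_1$ does not increase $\hat A$. By Lemma 11, every path from $S_0$ to $S_1$ therefore has $\hat A$-height at least $\ell$.

It follows that the min-max value in (F3) for $\hat A$ is $\ell$. It is attained by the approximations of $(\gamma_t)$ from Proposition 8(a). So the set $\Omega$ given by (F3) is a member $\gamma_{t_0}$ of the path, and $A(\Omega)=\ell$. Its boundary lies in $K$, where $\hat h=h$. By genericity, $\Omega$ is a solution.

*The waves.* Lemma 10 gives a wave $(E_t)$ from $\Omega$ to a stable solution $S\subset S_1$. Follow $\gamma$ up to $\Omega$, then the wave, and then $S\cup\gamma_t$ for $t\ge t_0$. By (2.3), this is a monotone path from $S_0$ to $S_1$ of height at most $a$. It passes through $S\ne S_0$, so $S=S_1$. The downward wave is obtained by duality.

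*The index.* Suppose $\Omega$ has index at least two. By the maximum principle, the unstable components of $\partial\Omega$ avoid $\partial S_0\cup\partial S_1$. Choose a two-dimensional space of functions on these components on which the index form is negative definite, and which contains a nonzero $\varphi\ge0$.

For $v$ on a small circle in this space, let $\Omega_v$ be the normal deformation of $\Omega$ by $v$. These sets lie in $[S_0,S_1]$ and have energy at most some $\ell'<\ell$. Scale $\varphi$ to lie on the circle. A half circle joins $\Omega_{-\varphi}\subset\Omega$ to $\Omega_\varphi\supset\Omega$.

By (2.3), the path $\Omega_\varphi\cup E_t$ joins $\Omega_\varphi$ to $S_1$ with height at most $\ell'$. In the same way, the downward wave joins $\Omega_{-\varphi}$ to $S_0$. By Lemma 11, this contradicts the definition of $\ell$. ∎

## 5. Proof of Theorem 1

Fix $\varepsilon\in(0,1)$ such that the assumed gap inequalities hold with a margin of $5\varepsilon$. Fix a monotone path $(N_t)$ from $\emptyset$ to $N$ with bounded perimeters, and put
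$$\Lambda=|\partial N|+\sup_tP(N_t)+2\int_N|h|+2 .$$

### Step 0. Reduction to a closed manifold

Let $W$ be a compact smooth domain with $N\subset\operatorname{int}W$. Let $Y\supset W$ be a bounded connected smooth open set. Embed $\overline Y$ isometrically in a closed manifold $\hat M$, namely its double with a suitable metric. Enlarge $U^+\cap Y$ by an exterior collar of $\partial Y\cap U^+$. This gives a smooth set $\hat U^+\subset\hat M$ with boundary $\partial U^+\sqcup\Gamma$, where $\Gamma$ is disjoint from $\overline Y$.

Modify $(g,h)$ as follows.

1. Add to $h$ a small smooth function that is negative on $\overline{U^-}$ and positive on $\overline{U^+}$.
2. In a thin neighbourhood of $\partial W$, lower $h$ until it is very negative on $\partial W\cap U^-$, and raise it until it is very positive on $\partial W\cap U^+$.
3. Extend $h$ to $\hat M$ so that, on $\Gamma$, it equals $H$ and has very negative normal derivative. Then $\Gamma$ is a strictly stable PMC hypersurface.
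4. Perturb to a generic pair, moving $\Gamma$ by the implicit function theorem.

We obtain a generic pair $(g',h')$ with these properties.

* **(i)** $g'-g$ is as small as we like in $C^\infty(\overline Y)$. The difference $h'-h$ is as small as we like in $L^1(Y)$, and in $C^\infty$ on any prescribed compact subset of $\operatorname{int}W$.
* **(ii)** Within $W$, $h'<0$ on the good empty ends and $h'>0$ on the good full ends.
* **(iii)** $B_W=\hat U^+\setminus W$ is a lower wall, and $D_W=\hat U^+\cup\operatorname{int}W$ is an upper wall.

Identify $\mathcal C_W=[B_W,D_W]$ with $\{E\in\mathcal C:E\triangle U^+\subset W\}$, and write $U^+$ for $\hat U^+$. Let $A$ be the energy of $(g',h')$, normalized as in (1.1). From here through Step 4, perimeters and integrals refer to $g'$.

On the fixed set $Y$, an energy bound implies a perimeter bound. So by (i), we may assume that the perturbed and original energies differ by at most $\varepsilon$ below any prescribed level. The same holds after adding a fixed bounded function to both $h$ and $h'$. We prescribe a level above all those used below.

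Let $m=\min_{\mathcal C_W}A$. Call $E\in\mathcal C_W$ *low* if $A(E)\le m+\Lambda$, and call a path low if all its members are low. For a smooth open set $V\Subset\operatorname{int}W$, put $b(V)=P(V)+\int_V|h'|$. Comparing a low set $E$ with $E\setminus V$ gives
$$P(E;V)\le\Lambda+b(V).\tag{5.1}$$
Call a solution $\Omega\in\mathcal C_W$ *controlled* if it has index at most one and satisfies
$$A(\Omega)\le A(U^+)+\Lambda,\qquad P(\Omega;V)\le\Lambda+2b(V)\ \text{ for all such }V.\tag{5.2}$$
Every low solution of index at most one is controlled.

**Claim.** *The boundary of some controlled solution meets $N$.*

The claim implies the theorem. Let $W$ exhaust $M$, and let $(g',h')\to(g,h)$ locally smoothly. The second inequality in (5.2) gives local area bounds, so Lemma 4 applies. The limit is proper, hence complete. The first inequality in (5.2) gives $\mathcal A^h(\Omega)\le|\partial N|+\Lambda+2$. This bounds the total area when $\mathcal A^h\ge\kappa P-C$.

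Suppose that the claim fails. Since $N$ is connected, every controlled solution $\Omega$ then has either *type 0*, meaning $\overline\Omega\cap N=\emptyset$, or *type 1*, meaning $N\subset\Omega$.

### Step 1. Removing solutions from the good ends

By (F2), there are finitely many low solutions $\Omega$ of index at most one.

Let $\Omega$ be one of these, of type 0, and let $U$ be a good empty end. Then $\Omega\cap U$ is smooth. By (ii), the boundary of its complement has $H=-h'>h'$. Remove the closures of all these sets $\Omega\cap U$ from $D_W$. The result is an upper wall $D_0$.

Dually, add to $B_W$ all the sets $U\setminus\Omega$, where $\Omega$ is one of these solutions of type 1 and $U$ is a good full end. The result is a lower wall $B_0$. By construction:

> $(*)$ Let $\Omega\in[B_0,D_0]$ be a low solution of index at most one. If it has type 0, it misses every good empty end. If it has type 1, it contains every good full end.

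### Step 2. A low path from a subsolution to a supersolution

Take a minimizer of $A$ on $\mathcal C_W$. Remove from it $N$ and the good empty ends, and add the good full ends. Call the result $E^\circ$. By (ii),
$$A(E^\circ)\le m+P(N)+\int_N|h'|.$$
So the monotone path $E^\circ\cup N_t$ has height at most $m+\Lambda-1$. It lies in $[B_0,D_0]$.

Consider the endpoints of low monotone paths in $[B_0,D_0]$ that start at $E^\circ\cup N$. They form an $L^1$-compact family. Choose $D$ in this family of least energy and, subject to that, of greatest volume. Then $A(D)\le m+\Lambda-1$.

We show that $D$ is a supersolution. Let $Q$ be a small ball, and let $F$ minimize $A$ on $[D,D\cup Q]$. Since $D_0$ is a supersolution, we may replace $F$ by $F\cap D_0$. For concentric balls $Q_s\subset Q$, the minimality of $F$ and (2.1) give
$$A\big(F\cap(D\cup Q_s)\big)\le A(D\cup Q_s)\le A(D)+1 .$$
These sets form a low monotone path from $D$ to $F$. By the choice of $D$, we get $A(F)\ge A(D)$, as required.

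The dual construction gives a subsolution $B\subset E^\circ$. Concatenating, we obtain a low monotone path $(\gamma_t)$ in $[B_0,D_0]$ from $B$ to $D$.

### Step 3. A wave crosses $N$

A *filling* is a wave in $\mathcal C_W$ with two properties. It starts at a low subsolution that misses $N$ and all good empty ends. It ends at a set containing $N$. An *emptying* is the dual notion. We show that a filling or an emptying exists.

Lemma 10 gives a wave $(E_t)$ from $B$ to a low stable solution $S_0\subset D_0$. If $S_0$ has type 1, this wave is a filling. So assume that it has type 0. By (2.3), $A(D\cup E_t)\le A(D)$ for all $t$. The choice of $D$ then forces $S_0\subset D$.

The dual of Lemma 10, with lower wall $S_0$, gives a downward wave from $D$ to a low stable solution $S_1\supset S_0$. If $S_1$ has type 0, this is an emptying. So assume that it has type 1. By (2.3) and its dual, $(\gamma_t\cup S_0)\cap S_1$ is a low monotone path from $S_0$ to $S_1$.

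Now consider all pairs $S_0\subset S_1$ of stable solutions in $[B_0,D_0]$, of types 0 and 1 respectively, that are joined by a low monotone path. There are finitely many, and there is at least one. Choose a pair minimizing $|S_1\setminus S_0|$. Every low stable solution has a type, so no other stable solution lies on a low monotone path between these two.

Proposition 12 gives a low solution $\Omega\in[B_0,D_0]$ of index at most one, with a wave to $S_1$ and a downward wave to $S_0$. If $\Omega$ has type 0, the first is a filling, by $(*)$ and Lemma 9(a). If it has type 1, the second is an emptying.

Duality exchanges the labels and replaces $h$ by $-h$. It preserves (A), (B) and the notion of a controlled solution. Hypothesis (C) does not involve the labels, and is preserved after exchanging the indices $1$ and $2$. So we may assume that there is a filling $(E_t)$. Let $B'=E_0$.

### Step 4. One end suffices

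Let $U$ be an empty end or the empty set, and put $B_U=B'\cap(U^+\cup U)$. The remainder $R=B'\setminus B_U$ lies at positive distance from $U^+\cup U$. Hence $B_U$ is a subsolution, and
$$A(B_U)=A(B')-A(U^+\cup R)+A(U^+)\le\Lambda+A(U^+).$$
Lemma 10 gives a wave from $B_U$ to a stable solution $S_U\subset D_W$, with $A(S_U)\le A(B_U)$. Apply (2.4) to the set $(S_U\setminus V)\cup(B_U\cap V)$, and then apply (5.1) to $B'$. This gives
$$P(S_U;V)\le P(B_U;V)+b(V)\le\Lambda+2b(V).$$
So every $S_U$ is controlled.

Suppose that they all have type 0. Then
$$S=(S_\emptyset\cap U^+)\cup\bigcup_U(S_U\cap U)$$
is a stable solution that contains $B'$ and misses $N$. The path $S\cup E_t$ starts at $S$ and is not constant. By (2.3), its height is at most $A(S)$. This contradicts Lemma 9(b).

So some $S_U$ contains $N$. If this $U$ is a good end, then $B_U=B_\emptyset$, and we may replace $U$ by $\emptyset$. Thus there is a wave from a subset of $U^+\cup U$ to a set containing $N$, where $U$ is either $\emptyset$ or a bad empty end. In particular, $|\partial U|\le\sigma$ in the metric $g$. By (2.4), the restriction of this wave to $Y$ is a wave in $Y$.

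### Step 5. Contracting the sweepout

Let $\phi_s$ be the flow of a compactly supported vector field that points into $N$ along $\partial N$. We first move the sets $\Phi(z)$, $z\in Z$, by this flow for a short time $s_0$. This raises their energy by at most $\varepsilon$ and does not change them outside $N$. Afterwards they agree outside the compact set $\phi_{s_0}(N)\subset\operatorname{int}N$. They also contain a fixed neighbourhood of $\overline{U^+}$ and miss $U^-$.

*Case (A).* Apply Proposition 8(b) in $Y$ to the wave and the set $U$ from Step 4, with $\mathcal K=\phi_{s_0}(\Phi(Z))$. Extend the resulting sets by $U^+$ outside $Y$, and return to $(g,h)$. We find that $\Phi|_Z$ is $\mathbf F$-homotopic to a constant map through sets with
$$\mathcal A^h\le\max_Z\mathcal A^h\circ\Phi+2\sigma+5\varepsilon .$$
All these sets agree with $U^+$ outside one compact set. By the homotopy extension property of $(X,Z)$, the map $\Phi|_Z$ extends to a map from $X$ into the image of this homotopy. Hence $\operatorname{gap}_M(\Phi,h)\le2\sigma+5\varepsilon$, a contradiction.

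*Case (B).* Argue in the same way with $U^-$ in place of $U$. The cost is now at most $2|\partial N|$. By the last sentence of Proposition 8(b), the homotopy changes the sets only in an arbitrarily small neighbourhood of $N$. So $\operatorname{gap}_O(\Phi,h)\le2|\partial N|+5\varepsilon$, a contradiction.

*Case (C).* Extend $-f_2-h$ from $N$ to a bounded function $u\ge0$ on $Y$. Our wave is also a wave for $h'+u$, and it starts at a set disjoint from $N$. Apply Proposition 8(b) for this function, with $U=\emptyset$, to the complements $Y\setminus\phi_{s_0}(\Phi_2(z))$.

Taking complements again, we contract the boundary values of $\Phi_2$ through subsets of $N$. Along the way $\mathcal A^{f_2}$ rises by at most $5\varepsilon$. As in case (A), this gives $\operatorname{gap}_N(\Phi_2,f_2)\le5\varepsilon$, a contradiction.

This proves the claim, and with it Theorem 1. ∎

## 6. Proof of Corollary 3

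(a) Replace $N$ by a large $N_i$, with the induced labels. This changes $\mathcal A^h$ by a constant and does not change $\operatorname{gap}_M$. Since $\sigma\le|\partial N_i|\to0$, hypothesis (A) holds for large $i$.

(b) Label all ends empty. Let $\Phi$ be an $\mathbf F$-continuous path of subsets of $N$ from $\emptyset$ to $N$, with $Z=\{0,1\}$. For $E\subset O$,
$$\mathcal A^h(E)\ge P(E;\operatorname{int}N)-\int_{E\cap N}h-\int_{O\setminus N}|h|.$$
Hence
$$\operatorname{gap}_O(\Phi,h)\ge W^h(N)-\max\Big\{0,\ |\partial N|-\int_Nh\Big\}-\int_{O\setminus N}|h| .$$
So (B) holds for a sufficiently small neighbourhood $O$ of $N$.

(c) We have $W^h(N)\ge W^0(N)-\int_Nh^+$. So (b) applies as soon as
$$W^0(N)>\max\Big\{\int_Nh^+,\int_Nh^-\Big\}+3|\partial N|.$$
Since $W^0$ is monotone under inclusion, this holds for $N=N_i$ with $i$ large.

(d) Choose $c$ with $\|h\|_\infty<c<\mathscr D$. We use the mountain pass from [S, §11]. By the symmetry of $\mathscr I$, there are $v_1<v_2$ with
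$$\mathscr I(v_2)+cv_2<\mathscr I(v_1)+cv_1 .$$
Take a nearly isoperimetric set of volume $v_2$, intersect it with a large $N_i$, and smooth it. This gives a bounded smooth set $E$ with $|E|>v_1$ and $0<\mathcal A^{-c}(E)<\mathscr I(v_1)+cv_1$.

Every path from $\emptyset$ to $E$ passes through a set of volume $v_1$, so its gap for $-c$ is positive. Thus (C) holds with $f_1=f_2=-c$ and any $N\supset E$. ∎

## 7. Proof of Theorem 2

Let $\omega=|S^n|$. Choose $\beta\in(0,\tfrac12)$ with $2(1-2\beta)>\theta(1+\beta)^n$, and put $\lambda=(2^n+2)/\beta$. For small $\varepsilon\in(0,1/\lambda)$ define
$$\rho(t)=1+\beta\,\frac{e^{\varepsilon t}}{1+e^{\varepsilon t}},\qquad g=dt^2+\rho^2g_{S^n},\qquad h=\lambda\rho'.$$
Then
$$1<\rho<1+\beta,\qquad 0<\rho'\le\varepsilon,\qquad|\rho''|\le\varepsilon\rho',\qquad\int_{\mathbb R}h\,dt=2^n+2 .$$
These metrics have uniformly bounded geometry, $0<h\le1$, and $h$ decays exponentially at both ends.

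### The gap

Let $N=[-T,T]\times S^n$, with both ends empty. Then $\sigma\le(1+\beta)^n\omega$. Also
$$\limsup_{T\to\infty}\mathcal A^h(N)\le\omega(1+2^n)-\omega(2^n+2)<0 .$$
Once $\varepsilon$ is fixed, we take $T$ so large that $\mathcal A^h(N)<0$. Let $\Phi$ be a sweepout from $\emptyset$ to $N$ with $Z=\{0,1\}$, so that $\max_Z\mathcal A^h\circ\Phi=0$.

For a bounded set $E$, let $v(t)$ be the $g_{S^n}$-measure of its slice at height $t$. Since $g$ dominates the product metric, $P(E)\ge2\operatorname{ess\,sup}v$. If $v\le(1-\beta)\omega$ almost everywhere, the isoperimetric inequality on $S^n$ gives $P(E)\ge c\int v\,dt$, with $c=c(n,\beta)>0$. Put $V=2\omega/c$. In either case,
$$\int v\,dt=V\quad\Longrightarrow\quad P(E)\ge2(1-\beta)\omega .$$
For such a set, $\int_Eh\le2^n\lambda\varepsilon V\le2\beta\omega$ when $\varepsilon$ is small.

For large $T$, every $L^1$-continuous path of bounded sets from near $\emptyset$ to near $N$ contains such a set. So both Stryker's width and $\operatorname{gap}_M(\Phi,h)$ are at least $2(1-2\beta)\omega>\theta\sigma$. This proves (1).

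### Nonexistence

Suppose that $\Sigma$ is a connected, complete, almost embedded $h$-PMC hypersurface of finite area. Since $H$ and the ambient geometry are bounded, intrinsic unit balls of $\Sigma$ have area bounded below. So $\Sigma$ is compact.

*Reduction to an embedded hypersurface.* Two sheets that touch and have the same normal coincide. After identifying such sheets, at most two sheets pass through any point, and they have opposite normals. Since $h>0$, comparison of mean curvatures at a touching point shows that each normal points towards the other sheet.

Moving $\Sigma$ a small distance along $-\nu$ therefore gives a connected closed embedded hypersurface $\Sigma'$. We take the distance so small that the mean curvature $H'$ of $\Sigma'$ satisfies $|H'-h|\le\varepsilon\rho'$. In particular,
$$H'>n\rho'/\rho>0 .$$
Since $M$ is simply connected, $\Sigma'=\partial\Omega$ for an open set $\Omega$ with outer normal $\nu$.

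*The set $\Omega$ is bounded.* Let $[t_1,t_2]$ be the range of $t$ on $\Sigma'$. The slices have mean curvature $n\rho'/\rho$ with respect to $\partial_t$.

At a highest point, the mean curvature of $\Sigma'$ with respect to $\partial_t$ is at least $n\rho'/\rho>0$. So $\nu=\partial_t$ there. At a lowest point it is at most $n\rho'/\rho<H'$. So $\nu=-\partial_t$ there. It follows that $\Omega\subset[t_1,t_2]\times S^n$.

*A weighted volume bound.* Being connected, $\Sigma'$ meets every slice $\{t=s\}$ with $s\in[t_1,t_2]$. By the monotonicity formula,
$$|\Sigma'\cap\{|t-s|\le1\}|\ge c(n)>0 .$$
Multiply by $\rho'(s)$ and integrate over $[t_1,t_2]$. Since $\rho'(s)\le e\,\rho'(t)$ for $|s-t|\le1$, we obtain
$$\int_\Omega\rho'\le2^n\omega\int_{t_1}^{t_2}\rho'(s)\,ds\le C(n)\int_{\Sigma'}\rho'.\tag{7.1}$$

*The first variation.* The vector field $\xi=\rho\,\partial_t$ satisfies $\nabla\xi=\rho'\,\mathrm{Id}$, and
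$$\operatorname{div}(h\xi)=\lambda\big(\rho\rho''+(n+1)\rho'^2\big)\le(n+3)\lambda\varepsilon\rho' .$$
The first variation formula, the divergence theorem and (7.1) give
$$n\int_{\Sigma'}\rho'=\int_{\Sigma'}H'\langle\xi,\nu\rangle\le\int_\Omega\operatorname{div}(h\xi)+2\varepsilon\int_{\Sigma'}\rho'\le\big((n+3)\,C(n)\,\lambda+2\big)\,\varepsilon\int_{\Sigma'}\rho' .$$
This is impossible once $\varepsilon$ is small in terms of $n$ and $\beta$. This proves (2). ∎

## References

[BS] D. Bienstock and P. Seymour, *Monotonicity in graph searching*, J. Algorithms 12 (1991).

[CDLZZ] G. R. Chambers, A. Dey, Y. Liokumovich, X. Zhou and J. J. Zhu, *On the existence of PMC hypersurfaces in complete manifolds of finite volume*, arXiv:2611.31623.

[CL] G. R. Chambers and Y. Liokumovich, *Existence of minimal hypersurfaces in complete manifolds of finite volume*, Invent. Math. 219 (2020).

[CLS] O. Chodosh, Y. Liokumovich and L. Spolaor, *Singular behavior and generic regularity of min-max minimal hypersurfaces*, Ars Inven. Anal. (2022).

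[G] M. Gromov, *Plateau–Stein manifolds*, Cent. Eur. J. Math. 12 (2014).

[Mag] F. Maggi, *Sets of Finite Perimeter and Geometric Variational Problems*, Cambridge University Press, 2012.

[Maz] L. Mazurowski, *Prescribed mean curvature min-max theory in some non-compact manifolds*, Adv. Math. (2025); arXiv:2204.07493.

[MZ] L. Mazurowski and J. Zhu, *Existence of constant mean curvature surfaces in asymptotically flat and asymptotically hyperbolic manifolds*, arXiv:2502.18455.

[S] D. Stryker, *Min-max construction of prescribed mean curvature hypersurfaces in noncompact manifolds*, arXiv:2409.07330.

[So] A. Song, *A dichotomy for minimal hypersurfaces in manifolds thick at infinity*, arXiv:1902.06767.

[W] B. White, *Generic transversality of minimal submanifolds and generic regularity of two-dimensional area-minimizing integral currents*, arXiv:1901.05148.

[Z] X. Zhou, *On the Multiplicity One Conjecture in min-max theory*, Ann. of Math. 192 (2020); arXiv:1901.01173.

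[ZZ] X. Zhou and J. J. Zhu, *Existence of hypersurfaces with prescribed mean curvature I – generic min-max*, Camb. J. Math. 8 (2020).
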